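\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\gO}{\mathcal O}
\newcommand{\X}{\mathscr X}
\newcommand{\cU}{\mathscr U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathscr I}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\hM}{\widehat M}
\newcommand{\hN}{\widehat N}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
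\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{subsection}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{Toric strata and the discriminant\\ of Berkovich retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazzon and Pille-Schneider proved that a reduced degeneration is formally toric along a toric stratum with nef conormal bundle. We show that, for any conormal bundle and any multiplicities, this becomes true after blowing up smaller strata, and we determine when no blow-up is needed. We then find the exact locus over which the Berkovich retraction of a good dlt model is an affinoid torus fibration. For maximally degenerate Calabi--Yau varieties, the discriminant of the non-archimedean SYZ fibration turns out to be the singular locus of the integral affine structure. If the minimal model is semistable, it is empty or of pure codimension two.
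\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a maximally degenerate Calabi--Yau variety over $K=k((t))$. In the approach of Kontsevich and Soibelman to mirror symmetry \cite{KS}, the special Lagrangian fibration of Strominger--Yau--Zaslow is replaced by a retraction of the Berkovich space $X^{\an}$ onto its essential skeleton. Its smooth points are those where it is an \emph{affinoid torus fibration}, that is, where it looks like the tropicalization map of a torus. They carry an integral affine structure, and the remaining points form the \emph{discriminant}.

Retractions come from models over $R=k[[t]]$. A good dlt model $\X$ gives a map $\rho_\X:X^{\an}\to\Sk(\X)$ to a complex with one face $\tau_Z$ for each stratum $Z$ of the special fiber. Nicaise, Xu and Yu \cite{NXY} proved that for a minimal model with reduced special fiber, the discriminant lies in the faces of codimension at least two. Their main step is to identify the formal completion of a model along a stratum curve with that of a toric scheme.

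Mazzon and Pille-Schneider \cite[Theorem A]{MPS} extended this step to toric strata $Z$ of any dimension. They assume that the special fiber is reduced, that its components are Cartier and meet $Z$ in connected sets, and that the conormal bundle $\nu^*_{Z/\X}$ is nef. They conclude that $\X$ is toric along $Z$, and hence that $\rho_\X$ is an affinoid torus fibration over the open star of $\tau_Z$. Fibrations of this kind have since been constructed for hypersurfaces \cite{PS} and for Batyrev--Borisov complete intersections \cite{Ya}.
\medskip

The aim of this paper is to find out what holds without these assumptions. Suppose that $\X$ is snc along a toric stratum $Z$. The total space of the normal bundle is then a toric variety, and the multiplicities of the special fiber define a linear form on its fan. Let $P_Z$ be the slice of this fan at height one. It is a star-shaped polyhedron, which is convex exactly when $\nu^*_{Z/\X}$ is nef. Following Banchoff \cite{Ba}, we say that $P_Z$ has the \emph{two-piece property} if its intersection with every open half-space is connected or empty.

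\begin{thmx}\label{thmA}
Let $X/K$ be a smooth variety of dimension $n$, let $\X$ be a model of $X$, and let $Z$ be a proper toric stratum along which $\X$ is snc.
\begin{itemize}
\item[(i)] After finitely many blow-ups of strata strictly contained in $Z$ or in its strict transforms, the model is toric along the strict transform $Z'$ of $Z$. If $Z$ is projective, one can arrange that $Z'\simeq Z$.
\item[(ii)] $\X$ itself is toric along $Z$ if and only if every divisor on $\widehat{\X_{/Z}}$ which is supported on the special fiber, and whose line bundle is trivial on $Z$, is principal.
\item[(iii)] If $P_Z$ has the two-piece property, then $\X$ is toric along $Z$.
\item[(iv)] If it does not, then $Z$ has a formal thickening with the same normal bundle and multiplicities which is not toric. If $\dim Z\le n-2$, this thickening can be taken to be the completion of a proper snc model of a smooth projective variety.
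\end{itemize}
\end{thmx}

The models of \cite[Theorem A]{MPS} are snc along $Z$ (see \cite[\S2.1]{MPS}), so that theorem is contained in (iii). The two-piece property is strictly weaker than convexity: it holds for $Z=\PP^r$, $r\ge2$, whatever the normal bundle. By (iv) it is the optimal hypothesis. Some hypothesis is needed even for K3 surfaces: in Section \ref{sec:K3} we give a projective semistable minimal model which satisfies every assumption of \cite[Theorem A]{MPS} except nefness, and is not toric along $Z$. When $\dim Z\ge n-1$, the optimality in (iv) is proved for formal thickenings only, and we do not determine which of them are algebraic.

For the retraction, no positivity is needed at all, and there is a converse. Our conventions on dlt models are in Section \ref{sec:models}.

\begin{thmx}\label{thmB}
Let $\X$ be a good dlt model of a smooth proper variety $X/K$, and let $Z$ be any stratum. The following are equivalent:
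\begin{itemize}
\item[(a)] $Z$ is toric, $\X$ is snc along $Z$, and the multiplicities of the components meeting $Z$ have greatest common divisor $1$;
\item[(b)] $\rho_\X$ is an affinoid torus fibration over $\Star(\tau_Z)$;
\item[(c)] $\rho_\X$ is an affinoid torus fibration at one point of the open face $\mathring\tau_Z$.
\end{itemize}
If $K_\X+\X_{k,\red}$ is Cartier, then $\X$ is automatically snc along every toric stratum.
\end{thmx}

In the Calabi--Yau case the discriminant can be read off from the affine structure alone. Write $\Sk^\circ$ for the complement of the faces of codimension at least two.

\begin{thmx}\label{thmC}
Let $\X$ be a projective good minimal dlt model, with reduced special fiber, of a maximally degenerate Calabi--Yau variety. For a stratum $Z$, the following are equivalent:
\begin{itemize}
\item[(a)] $Z$ is toric;
\item[(b)] $\rho_\X$ is an affinoid torus fibration over $\Star(\tau_Z)$;
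\item[(c)] the integral affine structure on $\Star(\tau_Z)\cap\Sk^\circ$ has trivial monodromy.
\end{itemize}
The discriminant of $\rho_\X$ is exactly the set of points across which the integral affine structure of $\Sk^\circ$ does not extend. If $\X$ is snc, it is the union of the closed faces of the non-toric strata of dimension two; in particular it is empty or of pure codimension two.
\end{thmx}

Section \ref{sec:prel} fixes the notation. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:formal}, \ref{sec:disc} and \ref{sec:CY} respectively. The last section ends with the K3 example and a comparison with earlier work.

\section{Preliminaries}\label{sec:prel}

The field $k$ is algebraically closed of characteristic zero. We put $R=k[[t]]$ and $K=k((t))$, with $|t|=e^{-1}$. For a point $x$ of a $K$-analytic space we write $v_x(g)=-\log|g(x)|$.

\subsection{Models and strata}\label{sec:models}

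A \emph{model} of $X$ is a normal separated flat $R$-scheme $\X$ of finite type with generic fiber $X$. Write $\X_k=\sum a_iD_i$. The model is \emph{snc along} a subset if, near this subset, it is regular and $\sum D_i$ has strict normal crossings; the $a_i$ are arbitrary. A \emph{stratum} $Z$ is a connected component of an intersection $D_J=\bigcap_{j\in J}D_j$, with its reduced structure. The components not containing $Z$ cut out its boundary $\Delta_Z$, and $\mathring Z=Z\setminus\Delta_Z$. We call $Z$ \emph{toric} if it is a toric variety with open orbit $\mathring Z$.

A \emph{toric $R$-scheme} is the base change to $R$ of a toric morphism from a toric variety to $\A^1_k$. As in \cite{NXY,MPS}, the model $\X$ is \emph{toric along} $Z$ if $\widehat{\X_{/Z}}$ is $R$-isomorphic to the completion of a toric $R$-scheme along a stratum of its special fiber.

A \emph{good dlt model} is a proper model such that $(\X,\X_{k,\red})$ is dlt and all $D_i$ are $\Q$-Cartier. In order to quote the standard results on dlt pairs, we always assume that such a model is either snc or obtained by base change from a pair with these properties over a smooth curve. Then:
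\begin{itemize}
\item[(D1)] each connected component of $D_J$ is irreducible and normal of codimension $|J|$, and $\X$ is snc at its generic point \cite[Theorem 4.16]{Ko};
\item[(D2)] the sheaf $\gO_\X(\sum c_iD_i)$ is Cohen--Macaulay for all integers $c_i$ \cite[Corollary 5.25]{KM}.
\end{itemize}
By (D1), the strata contained in a toric stratum are its orbit closures, so they are toric too.

\subsection{Skeletons and retractions}\label{sec:retr}

Let $\X$ be a good dlt model. To a connected component $Z$ of $D_J$ corresponds the simplex
$$\tau_Z=\Big\{b\in\R^J_{\ge0}\ \Big|\ \sum a_jb_j=1\Big\},$$
and to $b\in\tau_Z$ corresponds the monomial valuation $v_b$ with weights $b_j$ at the generic point of $Z$. These valuations form the skeleton $\Sk(\X)\subset X^{\an}$. The open star $\Star(\tau_Z)$ is the union of the open faces $\mathring\tau_Y$ for $Y\subseteq Z$.

If $x\in X^{\an}$ has its center in $\mathring Z$, and $f_j$ is a local equation of $qD_j$ there, then $\rho_\X(x)$ is the point of $\mathring\tau_Z$ with coordinates $v_x(f_j)/q$. Over $\Star(\tau_Z)$, the map $\rho_\X$ depends only on $\widehat{\X_{/Z}}$. Blowing up a stratum along which $\X$ is snc subdivides the skeleton and does not change the retraction \cite[Propositions 3.1.7 and 3.1.9]{MN}.

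\subsection{Torus fibrations}

Let $\val:(\mathbb G^n_{m,K})^{\an}\to\R^n$ send a point to the valuations of its coordinates. A map $\rho:X^{\an}\to B$ is an \emph{affinoid torus fibration} at $b\in B$ if, for some open $U\ni b$ and some open $V\subset\R^n$, there is a $K$-analytic isomorphism $\rho^{-1}(U)\simeq\val^{-1}(V)$ lying over a homeomorphism $U\simeq V$.

On the open set of such points, the functions $-\log|g|$, with $g$ an invertible analytic function, form a local system $\Aff$ of rank $n+1$. In a chart these are the affine functions with integer coefficients \cite[\S4.1]{KS}. This is the integral affine structure, and its monodromy is that of $\Aff$. For a regular toric model of $\mathbb G^n_{m,K}$, the Berkovich retraction is a restriction of $\val$ \cite[Example 3.5]{NXY}.

\section{Formal structure along a toric stratum}\label{sec:formal}

This section contains the proof of Theorem \ref{thmA}.

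\subsection{Setting and strategy}\label{sec:setting}

The stratum $Z$ is a smooth proper toric variety. Let $r$ be its dimension, $\Sigma$ its fan, and $Z_l$, $l\in L$, the components of $\Delta_Z$. Let $D_j$, $j\in J$, be the components of $\X_k$ containing $Z$, and put $\cL_j=\gO_\X(-D_j)|_Z$. Thus $|J|=n+1-r$ and $\nu^*_{Z/\X}=\bigoplus\cL_j$. Set $I=J\sqcup L$.

Any other component of $\X_k$ meets $Z$ in a disjoint union of some of the $Z_l$. On $\widehat{\X_{/Z}}$ it splits into one formal divisor for each of them, which is why no connectedness assumption will be needed. We obtain formal divisors $\fD_i$, $i\in I$, with multiplicities $a_i>0$. We now fix $Z$, $(\cL_j)$ and $a=(a_i)$, and regard $\widehat{\X_{/Z}}$ as an instance of the following notion.

\begin{defn}
A \emph{thickening} is a noetherian formal $R$-scheme $\fX$ with underlying reduced scheme $Z$, together with effective Cartier divisors $\fD_i$, $i\in I$, such that:
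\begin{itemize}
\itemsep0pt
\item[-] local equations of the $\fD_j$, $j\in J$, form a regular sequence generating the ideal $\cI$ of $Z$;
\item[-] $\gO(-\fD_j)|_Z\simeq\cL_j$ for $j\in J$, and $\fD_l|_Z=Z_l$ for $l\in L$;
\item[-] $\dv(t)=\sum a_i\fD_i$.
\end{itemize}
It is \emph{toric} if it is $R$-isomorphic to the completion of a toric $R$-scheme along a stratum.
\end{defn}

For $m\in\Z^I$ put $W_m=\sum m_i\fD_i$. The line bundle $\gO(W_m)$ is trivial on $Z$ exactly when $m$ lies in
$$\hM=\Big\{m\in\Z^I\ \Big|\ \bigotimes_{j\in J}\cL_j^{m_j}\simeq\gO_Z\Big(\sum_{l\in L}m_lZ_l\Big)\Big\}.$$
This lattice contains $a$. The projection $\hM\to\Z^J$ is onto, and its kernel is the character lattice $M$ of $Z$. Let $v_i\in\hN=\Hom(\hM,\Z)$ be the $i$-th coordinate. For a maximal cone $\sigma\in\Sigma$, with rays indexed by $L_\sigma\subset L$, the smoothness of $Z$ gives:
\begin{equation}\label{eq:basis}
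(v_i)_{i\in J\cup L_\sigma}\ \text{ is a basis of }\hN.
\end{equation}
The cones spanned by these bases are the maximal cones of a fan $\widehat\Sigma$. Its toric variety is the total space $\cN=\Spec_Z\Sym(\bigoplus\cL_j)$ of the normal bundle \cite[\S7.3]{CLS}. The invariant divisors $E_i$ of $\cN$ satisfy $\dv\chi^m=\sum m_iE_i$. Setting $t=\chi^a$ makes the completion $\fN$ of $\cN$ along the zero section a toric thickening. The polyhedron of the introduction is
$$P_Z=\{y\in|\widehat\Sigma|\ \mid\ \langle a,y\rangle=1\},$$
a simplicial complex with vertices $v_i/a_i$.

We first show that the classes of the $W_m$ are the only obstruction to an isomorphism $\fX\simeq\fN$. These classes are controlled by the groups $H^1(Z,\cI^d/\cI^{d+1})$, which we compute from $P_Z$. We then kill these groups by blowing up. Finally, when they are non-zero, we use them to reglue $\fN$.

\subsection{Construction of the isomorphism}

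The next statement contains Theorem \ref{thmA}(ii).

\begin{prop}\label{prop:crit}
For a thickening $\fX$, the following are equivalent:
\begin{itemize}
\itemsep0pt
\item[(1)] $\fX$ is toric;
\item[(2)] $W_m$ is principal for every $m\in\hM$;
\item[(3)] there is an $R$-isomorphism $\fX\simeq\fN$ which takes $\fD_i$ to $E_i$ for all $i$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (3) implies (1). Assume (1), so that $\fX$ is the completion of a toric variety $\mathcal Y$ along an orbit closure $Y\simeq Z$, and $t$ is a character. Then $\mathcal Y$ is smooth along $Y$, and the $\fD_i$ are the completions of those invariant divisors which meet $Y$ and on which $t$ vanishes.

In fact every invariant divisor meeting $Y$ is among them. For those containing $Y$, this holds because $Y$ has codimension $|J|$. For the others, note that $\Delta_Z$ is contained in the toric boundary of $Y$; both are anticanonical and $Y$ is proper, so they are equal. Hence the divisor on $\fX$ of any character of $\mathcal Y$ is of the form $W_{m'}$, with $m'\in\hM$. Given $m\in\hM$, we can choose the character so that $m'_i=m_i$ for the $n+1$ divisors through a fixed point of $Y$. Then $m'=m$ by \eqref{eq:basis}, which proves (2).

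Assume (2). Let $\Gamma$ be the group of global sections of $\gO_\fX[1/t]$ which are an equation of some $W_m$. We have an exact sequence
$$1\to\gO(\fX)^\times\to\Gamma\to\hM\to0,$$
and it has a section $s$ since $\hM$ is free. The group $\gO(\fX)^\times=k^\times\cdot(1+H^0(\fX,\cI))$ is divisible, by the binomial series. So there is a homomorphism $\hM\to\gO(\fX)^\times$ sending $a$ to $t/s(a)$. After multiplying $s$ by it, we have $s(a)=t$.

Let $Z_\sigma\subset Z$ be a toric affine chart. If $\chi^m$ is regular on $\cN|_{Z_\sigma}$, then $s(m)$ is regular on $\fX|_{Z_\sigma}$. The rule $\chi^m\mapsto s(m)$ therefore defines morphisms on these charts, which agree on overlaps. It takes local equations of $E_i$ to local equations of $\fD_i$, and $\chi^a$ to $t$. We get an $R$-morphism $f:\fX\to\fN$.

For $m\in M$, the rational functions $s(m)|_Z$ and $\chi^m$ have the same divisor. So $f|_Z$ is translation by an element of the torus, and is an isomorphism. Since $f$ matches regular sequences generating the two ideals of $Z$, it is an isomorphism on each $\cI^d/\cI^{d+1}$. By completeness $f$ is an isomorphism.
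\end{proof}

\subsection{The two-piece property}

For $m\in\hM_\R$, let $V_m$ be the full subcomplex of $P_Z$ on the vertices with $m_i<0$.

\begin{lem}\label{lem:tpp}
The following are equivalent:
\begin{itemize}
\itemsep0pt
\item[(1)] $P_Z$ does not have the two-piece property;
\item[(2)] $V_m$ has at least two components for some $m\in\hM$ with $m_j>0$ for all $j\in J$;
\item[(3)] $H^1(Z,\Sym^d\bigoplus\cL_j)\ne0$ for some $d\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
The open half-spaces of the hyperplane $\{a=1\}$ are of the form $\{m<0\}$, with $m\in\hM_\R$. The set $P_Z\cap\{m<0\}$ deformation retracts onto $V_m$, linearly in each simplex. If $m_j<0$ for some $j\in J$, then $V_m$ is connected, because every maximal simplex contains the $j$-th vertex. Adding to $m$ a small positive multiple of $a$ does not change $V_m$, and makes all coordinates non-zero. We may then perturb and rescale $m$ to make it integral. Hence (1) holds as soon as some $V_m$ has two components, and (1) is equivalent to (2).

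The cohomology of a line bundle on a toric variety is the direct sum, over the characters, of the reduced cohomology of the complexes spanned by the negative rays, shifted by one \cite[Theorem 9.1.3]{CLS}. For $\alpha\in\Z^J_{\ge0}$ this reads
$$H^1\Big(Z,\bigotimes\cL_j^{\alpha_j}\Big)\simeq\bigoplus_{m\in\hM,\ (m_j)_{j\in J}=\alpha}\widetilde H^0(V_m,k).$$
So (2) implies (3), and (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(iii)]
Let $m\in\hM$. The obstruction to lifting a trivialization of $\gO(W_m)$ from $\gO_\fX/\cI^d$ to $\gO_\fX/\cI^{d+1}$ lies in $H^1(Z,\Sym^d\bigoplus\cL_j)$. This group vanishes by Lemma \ref{lem:tpp}. In the limit we get a trivialization on $\fX$, and Proposition \ref{prop:crit} applies.
\end{proof}

Nef line bundles on $Z$ have no higher cohomology \cite[Theorem 9.2.3]{CLS}, so the two-piece property holds if all $\cL_j$ are nef. It holds in other cases too.

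\begin{ex}
If any two of the $Z_l$ meet, then every $V_m$ is connected or empty. Thus $\X$ is toric along $Z$ for every normal bundle. This applies to all products of projective spaces of dimension at least two.
\end{ex}

\begin{ex}
Let $Z=\PP_{\PP^2}(\gO\oplus\gO(e))$, with $e\ge4$, be a component of a reduced special fiber. Then $J=\{0\}$ and $\cL_0=\gO(-K_Z)$. This bundle has degree $3-e<0$ on a line in the negative section. The only disjoint boundary divisors are the two sections $Z_\pm$. Taking degrees on a fiber gives $2m_0=m_++m_-$ for $m\in\hM$. So $m_+$ and $m_-$ are not both negative when $m_0>0$, and $\X$ is toric along $Z$.
\end{ex}

\subsection{Blowing up the boundary}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
If we blow up a stratum $Y\subsetneq Z$, the strict transform of $Z$ is the blow-up of $Z$ along the orbit closure $Y$. It is a toric stratum, and the new model is snc along it.

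We first reduce to the projective case. By the toric Chow lemma \cite[Theorem 6.1.18]{CLS}, $\Sigma$ has a projective refinement $\Sigma_1$. By a theorem of De Concini and Procesi \cite{DP}, some sequence of blow-ups of orbit closures turns $\Sigma$ into a refinement $\Sigma_2$ of $\Sigma_1$. The variety of $\Sigma_2$ is projective over $Z$, hence over the variety of $\Sigma_1$, hence over $k$.

Suppose then that $Z$ is projective, and blow up the stratum $Z_l\subset\X$, with exceptional divisor $E$. Since $Z_l$ is a Cartier divisor on $Z$, the pair $(Z,\Delta_Z)$ is unchanged, and $E|_Z=Z_l$. The pull-back of $D_j$ is its strict transform plus $E$. So every $\cL_j$ is replaced by $\cL_j(Z_l)$.

Choose an ample divisor $H=\sum c_lZ_l$, with $c_l\ge0$, such that all $\cL_j(H)$ are ample. Repeat the operation $c_l$ times for each $l$. The conormal bundle becomes ample, and we conclude by (iii), which allows arbitrary multiplicities.
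\end{proof}

\subsection{Construction of non-toric thickenings}

Suppose that the two-piece property fails, and take $m$ as in Lemma \ref{lem:tpp}(2). Write $\{l\mid m_l<0\}=L_1\sqcup L_2$, where both parts are non-empty and no divisor indexed by $L_1$ meets one indexed by $L_2$. The open sets
$$U_1=Z\setminus\bigcup_{l\in L_2}Z_l,\qquad U_2=Z\setminus\bigcup_{l\in L_1}Z_l$$
cover $Z$. Over $U_{12}=U_1\cap U_2$, the character $\chi^m$ is regular and lies in $\cI^d$, where $d=\sum_{j\in J}m_j\ge1$. Put $h=1+\chi^m$.

\begin{lem}\label{lem:cocycle}
Let $c\ne0$ be an integer. There are no units $g_1$ on $\fN|_{U_1}$ and $g_2$ on $\fN|_{U_2}$ such that $g_1\equiv h^cg_2$ modulo $\cI^{d+1}$ over $U_{12}$.
\end{lem}

\begin{proof}
Such units would glue on $Z$ to a constant, which we may take to be $1$. Then $c\chi^m\equiv\log g_1-\log g_2$ modulo $\cI^{d+1}$. Over an invariant open subset of $Z$, the sections of $\gO_\cN/\cI^{d+1}$ have as a basis the regular characters $\chi^{m'}$ with $\sum_{j\in J}m'_j\le d$. But $\chi^m$ is regular neither over $U_1$ nor over $U_2$, so it occurs in neither logarithm.
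\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(iv)]
Choose $w\in\hN\setminus\{0\}$ with $\langle a,w\rangle=0$. Define $\theta:\fN|_{U_{12}}\to\fN|_{U_{12}}$ by
\begin{equation}\label{eq:theta}
\theta^*\chi^p=\chi^p\,h^{\langle p,w\rangle},\qquad p\in\hM.
\end{equation}
The operator $\theta^*-1$ maps $\cI^e$ into $\cI^{e+d}$ for all $e\ge0$, so $\theta$ is an automorphism. It fixes $t$, preserves each $E_i$, and acts trivially on $Z$ and on the $\cL_j$. Gluing $\fN|_{U_1}$ to $\fN|_{U_2}$ by $\theta$ thus gives a thickening $\fX$.

Take $p\in\hM$ with $c=\langle p,w\rangle\ne0$. A global equation of $W_p$ would be given on the two charts by $g_1\chi^p$ and $g_2\chi^p$, for units satisfying $g_1=h^c\,\theta^*g_2$. These units glue to a constant on $Z$, so $\theta^*g_2\equiv g_2$ modulo $\cI^{d+1}$. This contradicts Lemma \ref{lem:cocycle}. By Proposition \ref{prop:crit}, $\fX$ is not toric.

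Now let $r\le n-2$, so that $|J|\ge3$. We can then choose $w=\sum_{j\in J}w_jv_j\ne0$ with $\langle a,w\rangle=\langle m,w\rangle=0$. Formula \eqref{eq:theta} fixes $h$ and multiplies the $j$-th fiber coordinate $z_j$ by $h^{w_j}$. So it defines an algebraic automorphism, over $Z$, of $\Omega=\cN|_{U_{12}}\setminus\{h=0\}$. Glue $\cN|_{U_1}$ and $\cN|_{U_2}$ along $\Omega$ by this automorphism. We get a smooth $k$-scheme $\mathcal X$ with a function $t$ whose divisor is snc, and the completion of $\mathcal X$ along $Z$ is $\fX$.

We check that $\mathcal X$ is separated. The graph of $\theta$ lies in the closed subset $\cN|_{U_1}\times_Z\cN|_{U_2}$ of the product, which lies over $U_{12}$. Since $\sum a_jw_j=0$, some $w_j$ is negative. For this $j$, the closure of the graph satisfies
$$h(z)=h(z'),\qquad z_j=z_j'\,h^{-w_j}.$$
If $h$ vanished at a point of the closure, we would have $z_j=0$ there. But then $h=1$, because $m_j>0$. So the closure lies in $\Omega\times\Omega$, where the graph is closed.

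Let $\X_0=\mathcal X\times_{\A^1}\Spec R$. Its generic fiber is smooth, and is the union of two affine charts. Take $p$ with $\langle p,w\rangle>0$. The character $\chi^{-p}$ of the first chart and the character $\chi^p$ of the second are regular on the whole generic fiber, and their non-vanishing loci are the two charts. So the generic fiber is quasi-affine, and has a smooth projective compactification $X'$. Glue $X'$ to $\X_0$ along the generic fiber of $\X_0$; the result is separated and of finite type over $R$. Nagata compactification and a resolution which is an isomorphism over this open set give a proper snc model of $X'$ containing $\X_0$.
\end{proof}

\section{The discriminant of a Berkovich retraction}\label{sec:disc}

We now prove Theorem \ref{thmB}. Throughout, $\X$ is a good dlt model.

\subsection{The fibration over a toric stratum}

Let $Z$ satisfy condition (a), and keep the notation of Section \ref{sec:setting}. For $m\in\hM$, let $\phi_m$ be the function on $\Star(\tau_Z)$ given on each face by $\sum m_ib_i$. Equivalently, $\phi_m(\rho_\X(x))=v_x(g)$, where $g$ is a local equation of $W_m$ at the center of $x$.

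\begin{prop}\label{prop:forward}
The map $\rho_\X$ is an affinoid torus fibration over $\Star(\tau_Z)$, and $m\mapsto\phi_m$ identifies $\Aff$ with the constant sheaf $\hM$ there.
\end{prop}

\begin{proof}
By assumption $a$ is primitive in $\hM$. So $\cN\times_{\A^1}\Spec R$ is a regular toric model of $\mathbb G^n_{m,K}$, and its retraction is $\val$. The star of $\tau_Z$ in this model is open in $\{a=1\}$, because $\Sigma$ is complete. If $\X$ is toric along $Z$, both assertions now follow from Proposition \ref{prop:crit}. This is always the case when $Z$ is a point.

In general, \eqref{eq:basis} shows that the multiplicities at every zero-dimensional stratum of $Z$ have greatest common divisor $1$. This property survives blow-ups of strata, which change these multiplicities by unimodular transformations. Let $Y\subseteq Z$ be a stratum, and apply Theorem \ref{thmA}(i) to $Y$. The blow-ups change neither the retraction nor the face $\tau_Y$. By the first case, $\rho_\X$ is an affinoid torus fibration near $\mathring\tau_Y$. The pull-back of $\gO(W_m)$ is trivial on the strict transform of $Y$, so $\phi_m$ is a section of $\Aff$ near $\mathring\tau_Y$.

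We thus have a map of local systems $\hM\to\Aff$ on $\Star(\tau_Z)$. By \eqref{eq:basis} it is an isomorphism on the open maximal faces, which are dense.
\end{proof}

This proof only involves an snc neighbourhood of $Z$, so it does not need $\X$ to be defined over a curve.

\subsection{The graded ring of a stratum}\label{sec:graded}

Let $Z$ be an arbitrary stratum, a connected component of $D_J$. Every point of $\mathring Z$ has an affine neighbourhood $\cU=\Spec A$ with the following properties: it meets no component of $\X_k$ other than the $D_j$; we have $\cU\cap D_J=\cU\cap Z$; and $qD_j=\dv(f_j)$ on $\cU$ for some $q>0$. We call $\cU$ a \emph{chart}. For $\alpha\in\Z^J$, put
$$A_\alpha=H^0\Big(\cU,\gO\big(-\textstyle\sum\alpha_jD_j\big)\Big)\subset A[1/t],\qquad G_\alpha=A_\alpha\Big/\sum_jA_{\alpha+e_j},\qquad G=\bigoplus_\alpha G_\alpha,$$
where $(e_j)$ is the standard basis of $\Z^J$.

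\begin{lem}\label{lem:G}
\begin{itemize}
\itemsep0pt
\item[(1)] Each $G_\alpha$ is a non-zero Cohen--Macaulay module with support $Z\cap\cU$. With $\mathbf 1=\sum e_j$, it is resolved by the Koszul complex
$$0\to A_{\alpha+\mathbf1}\to\bigoplus_jA_{\alpha+\mathbf1-e_j}\to\dots\to\bigoplus_jA_{\alpha+e_j}\to A_\alpha.$$
\item[(2)] $G$ is a graded subring of the group algebra $k(Z)[\Z^J]$, and $G_0=\gO(Z\cap\cU)$.
\item[(3)] If $Z\cap\cU$ is smooth and $G_{e_j}G_{-e_j}=G_0$ for all $j$, then $\X$ is snc along $Z\cap\cU$.
\end{itemize}
\end{lem}

\begin{proof}
In the graded ring $S=\bigoplus A_\alpha$, let $z_j$ be the element $1\in A_{-e_j}$, and let $y_j$ be the unit $f_j\in A_{qe_j}$. Then $G=S/(z_j)_{j\in J}$, and $y_jz_j^q$ is $f_j\in A_0$. By (D2), $S$ is a finite maximal Cohen--Macaulay module over $A[y_j^{\pm1}]$.

The $f_j$ cut out the irreducible set $Z\cap\cU$, of codimension $|J|$. So the Koszul complex of the $z_j$ on $S$ is a resolution of $G$, and $G$ is a Cohen--Macaulay module over $A[y_j^{\pm1}]$ with irreducible support. In particular $G$ has no embedded prime, and injects into its localization at the generic point of $Z$. There $\X$ is snc, so this localization is $k(Z)[\Z^J]$. This proves (1) and (2).

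In (3), the ideal $A_{e_j}A_{-e_j}$ of $A$ has no zero on $Z\cap\cU$, so $D_j$ is Cartier along $Z\cap\cU$. The quotient of $A$ by local equations of these $|J|$ divisors is $G_0$, which is regular of codimension $|J|$. Hence $\X$ is regular there, and the equations are part of a regular system of parameters.
\end{proof}

\begin{prop}\label{prop:gorenstein}
If $K_\X+\X_{k,\red}$ is Cartier and $\mathring Z$ is smooth, then $\X$ is snc along $\mathring Z$.
\end{prop}

\begin{proof}
On a small chart, the canonical module $\omega_A$ is isomorphic to $A_{\mathbf1}$. Then $\Hom_A(A_\beta,\omega_A)=A_{\mathbf1-\beta}$, and the higher $\Ext$ groups vanish by (D2). Dualizing the resolution in Lemma \ref{lem:G}(1) gives
$$\Hom_{G_0}(G_\alpha,\omega_{G_0})\simeq\Ext_A^{|J|}(G_\alpha,\omega_A)\simeq A_{-\alpha}\Big/\sum_jA_{-\alpha+e_j}=G_{-\alpha}.$$
These isomorphisms commute with multiplication by elements of the $A_\beta$, since such a multiplication is a map of resolutions. For $\alpha=0$ they identify $\omega_{G_0}$ with $G_0$. For general $\alpha$ they therefore say that the multiplication map $G_{-\alpha}\to\Hom_{G_0}(G_\alpha,G_0)$ is bijective.

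Now $G_\alpha$ is a maximal Cohen--Macaulay module of rank one over the regular ring $G_0$, so it is invertible. Hence $G_\alpha G_{-\alpha}=G_0$, and Lemma \ref{lem:G}(3) applies.
\end{proof}

\subsection{Recovering a stratum from one fiber}

Fix a rational point $b\in\mathring\tau_Z$, and let $F=\rho_\X^{-1}(b)$. For a chart $\cU$, let $F_\cU\subset F$ be the set of points with center in $\cU$. It is defined by the equations $v_x(f_j)=qb_j$ in the affinoid generic fiber of the $t$-adic completion of $\cU$. The $f_j$ are units of $A[1/t]$, so $F_\cU$ is a Weierstrass domain, and $A[1/t]$ is dense in $\gO(F_\cU)$. Finitely many of the $F_\cU$ cover $F$.

\begin{lem}\label{lem:gr}
We have $v_x(g)\ge v_b(g)$ for all $x\in F_\cU$ and $g\in\gO(F_\cU)$. The graded ring of $\gO(F_\cU)$ for the valuation $v_b$ is $G$, with $G_\alpha$ in degree $\alpha\cdot b$.
\end{lem}

\begin{proof}
By density it suffices to treat $A[1/t]$. Filter this ring by $\mathcal F^\lambda=\sum_{\alpha\cdot b\ge\lambda}A_\alpha$. The filtration is exhaustive, and its jumps form a discrete set. If $g\in A_\alpha$, then $g^q/\prod f_j^{\alpha_j}\in A$. Hence $v_x\ge\lambda$ on $\mathcal F^\lambda$ for all $x\in F_\cU$, and in particular for $x=v_b$.

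Since all $b_j$ are positive, we get maps $G\to\gr_{\mathcal F}A[1/t]\to\gr_{v_b}A[1/t]$. The first is onto. The composite is injective by Lemma \ref{lem:G}(2), because it is so at the generic point of $Z$, by the definition of a monomial valuation. So the first map is bijective and the second is injective. A non-zero element lies in a last step $\mathcal F^\lambda$, and by this injectivity its valuation $v_b$ is $\lambda$. Thus $\mathcal F$ is the filtration by $v_b$, and both claims follow.
\end{proof}

\begin{prop}\label{prop:fiber}
Suppose that $F\simeq\val^{-1}(c)$ as $K$-analytic spaces, for some $c\in\R^n$. Then $\mathring Z$ is isomorphic to a torus, and $\X$ is snc along $\mathring Z$. If $Z$ is a point, then $\gcd_{j\in J}a_j=1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gr}, every function on $F$ attains its maximum modulus at $v_b$. So $v_b$ is the Gauss point of $\val^{-1}(c)$. It takes rational values, so $c$ is rational.

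Let $\Lambda\simeq\Z^{n+1}$ be the group of monomials in $t$ and the coordinates of the torus. Choose a basis $s,x_1,\dots,x_n$ of $\Lambda$ with $v_b(s)>0$ and $v_b(x_i)=0$. Then
$$\gO(F)=k[x_1^{\pm1},\dots,x_n^{\pm1}]((s)),\qquad\gr_{v_b}\gO(F)=k[\Lambda].$$
The ring $k[x_i^{\pm1}][[s]]$ is regular with trivial Picard group, so $\gO(F)$ has trivial Picard group too. For each chart, restriction to $F_\cU$ gives inclusions $k[\Lambda]\subset G\subset k(Z)[\Z^J]$. Their composite does not depend on the chart.

We claim that $G$ is a localization of $k[\Lambda]$. Let $g\in A[1/t]$ be non-zero, and view it as a rational function on $X$. The ideal of its polar divisor is invertible, so on $F$ it is generated by one function $u$. Then $ug\in\gO(F)$. Moreover $u$ is invertible on $F_\cU$, where $g$ has no pole. Taking initial forms for $v_b$, we get $\ini(g)=\ini(ug)/\ini(u)$, with $\ini(ug)\in k[\Lambda]$ and $\ini(u)\in k[\Lambda]\cap G^\times$. The elements $\ini(g)$ span $G$, and the claim follows.

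The units of a $\Z^J$-graded domain are homogeneous. So we have a degree map $\delta:\Lambda\to\Z^J$, and $k[\Lambda]$ is a graded subring of $G$. By the claim, every homogeneous element of $G$ is a quotient of two homogeneous elements of $k[\Lambda]$, with denominator in $G^\times$. Since all $G_\alpha$ are non-zero, $\delta$ is onto. Hence every $G_\alpha$ contains a unit, and $G_0$ is a localization of $k[\Lambda_0]$, where $\Lambda_0=\ker\delta$. Lemma \ref{lem:G}(3) now shows that $\X$ is snc along $\mathring Z$.

The inclusions $k[\Lambda_0]\subset G_0$ glue to a morphism $\mathring Z\to T=\Spec k[\Lambda_0]$. It is an open immersion on each chart. As $\mathring Z$ is integral and separated, it is an open immersion.

It remains to see that it is onto. The group $\Lambda_0$ consists of monomials in the $x_i$. Each of them has the same initial form as some element of $A$, and so differs from it by less than $1$ on $F_\cU$. Hence the center map $F\to\mathring Z$, followed by $\mathring Z\to T$, is the composite of the reduction map $F\to\Spec k[x_i^{\pm1}]$ with the projection to $T$. Both of these are onto, so $\mathring Z=T$.

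If $Z$ is a point, then $\delta$ is an isomorphism. It sends the primitive element $t$ to $(a_j)$.
\end{proof}

\subsection{End of the proof}

\begin{lem}\label{lem:tori}
Let $Z$ be a smooth proper $k$-variety with a reduced snc divisor $\Delta$. If $Z\setminus\Delta$ and all open strata of $\Delta$ are isomorphic to tori, then $Z$ is toric with open orbit $Z\setminus\Delta$.
\end{lem}

\begin{proof}
We use induction on $r=\dim Z$, the cases $r\le1$ being clear. For $r\ge2$, the divisor $\Delta=\sum Z_l$ is connected, because its complement $T$ is affine \cite[Chapter II, \S6]{Ha}. Let $x_1,\dots,x_r$ be coordinates on $T$. The form $\omega=\bigwedge d\log x_i$ is a section of $\gO(K_Z+\Delta)$, with divisor $\sum c_lZ_l$ for some $c_l\ge0$.

A rational variety has no non-zero regular $r$-form, so some $c_l$ is zero. For such an $l$, the residue of $\omega$ is a non-zero section of $\gO(K_Z+\Delta)|_{Z_l}$. This bundle is trivial by induction, so the residue vanishes nowhere. Thus $c_{l'}=0$ whenever $Z_{l'}$ meets $Z_l$. By connectedness all $c_l$ vanish, and the $d\log x_i$ trivialize $\Omega^1_Z(\log\Delta)$.

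The group $\operatorname{Aut}^0(Z,\Delta)$ has Lie algebra $H^0(Z,T_Z(-\log\Delta))$, so it has dimension $r$. It acts faithfully on $T$, and by translations since it is connected. Hence it equals $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{prop:forward} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). The locus where $\rho_\X$ is an affinoid torus fibration is open, so it contains a rational point of $\mathring\tau_Y$ for every stratum $Y\subseteq Z$. By Proposition \ref{prop:fiber}, $\X$ is snc along $Z$ and every $\mathring Y$ is a torus. By Lemma \ref{lem:tori}, $Z$ is toric. It therefore contains a zero-dimensional stratum, and the last part of Proposition \ref{prop:fiber} gives the condition on the multiplicities.

For the final assertion, apply Proposition \ref{prop:gorenstein} to each torus orbit of $Z$.
\end{proof}

\section{Degenerations of Calabi--Yau varieties}\label{sec:CY}

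Let $X/K$ be smooth, projective and geometrically connected of dimension $n$, with trivial canonical bundle. Let $\X$ be a projective good dlt model with reduced special fiber. We assume that $\X$ is minimal, meaning $K_\X\sim0$, and that $X$ is maximally degenerate, meaning $\dim\Sk(\X)=n$.

\subsection{Monodromy and purity}

By adjunction, each pair $(Z,\Delta_Z)$ is dlt with $K_Z+\Delta_Z\sim_\Q0$; the different has no other term because $K_\X+\X_k$ is Cartier \cite[\S4.1]{Ko}. The skeleton has pure dimension $n$ \cite[Theorem 4.2.4]{NX}, so every stratum contains a zero-dimensional one. In particular stratum curves are toric.

We use three known results on a projective dlt pair $(Z,\Delta)$ of dimension $r\ge2$, with $\Delta$ reduced, $K_Z+\Delta\sim_\Q0$, and with a zero-dimensional stratum.
\begin{itemize}
\item[(F1)] $\Delta$ is connected and $Z$ is rationally connected \cite[\S2]{KX}. If $r\ge3$ and $k=\mathbb C$, the fundamental group of the dual complex of $\Delta$ is a quotient of that of the smooth locus of $Z$ \cite[Theorem 2]{KX}.
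\item[(F2)] If $\Delta$ has $d$ components, and these span a space of dimension at most $d-r$ modulo algebraic equivalence, then $(Z,\Delta)$ is a toric pair \cite[Theorem 1.2]{BMSZ}.
\item[(F3)] For $H$ ample, the form $Q(D,D')=D\cdot D'\cdot H^{r-2}$ on $N^1(Z)_\R$ is non-degenerate and has exactly one positive eigenvalue. This is the Hodge index theorem \cite[Appendix B]{Kl}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmC}]
Conditions (a) and (b) are equivalent by Theorem \ref{thmB}, and they imply (c) by Proposition \ref{prop:forward}. We prove that (c) implies (a) by induction on $r=\dim Z$. We may assume $r\ge2$.

Every stratum strictly contained in $Z$ satisfies (c), so it is toric, and $\X$ is snc along it. In particular the components $Z_l$ of $\Delta_Z$ are Cartier on $Z$. The set
$$V=\Star(\tau_Z)\setminus\mathring\tau_Z=\bigcup_l\Star(\tau_{Z_l})$$
is an integral affine manifold, and it is connected by (F1). The complement of $\Sk^\circ$ in $V$ has codimension at least two, so (c) implies that $\Aff$ is constant on $V$.

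A global section $\phi$ of $\Aff$ on $V$ extends affinely to each closed face $\tau_Y$ with $Y\subsetneq Z$, and takes integer values at the vertices. Its values at the vertices of $\tau_Z$ do not depend on $Y$, since $V$ is connected. Let $\Phi$ be the group of sections for which these values are zero. For $\phi\in\Phi$, let $\phi_l$ be the value at the vertex of $\tau_{Z_l}$ outside $\tau_Z$, and put $W_\phi=\sum\phi_lZ_l$.

Fix a zero-dimensional stratum $p\in Z$. A section is determined by its restriction to $\mathring\tau_p$, which is an arbitrary integral affine function. So the coefficients of $W_\phi$ along the $r$ components through $p$ give an isomorphism $\Phi\simeq\Z^r$.

Apply Proposition \ref{prop:forward} to $Z_l$. On $\Star(\tau_{Z_l})$, the function $\phi$ comes from a formal divisor whose line bundle is trivial on $Z_l$. This divisor has coefficient zero along the components containing $Z$, and cuts out $W_\phi$ on $Z$ near $Z_l$. Hence
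\begin{equation}\label{eq:trivial}
\gO_Z(W_\phi)|_{Z_l}\simeq\gO_{Z_l}\quad\text{for all }l.
\end{equation}

Suppose that $W_\phi$ has coefficients of both signs at $p$. Write $W_\phi=W^+-W^-$, with $W^\pm$ effective and without common component. By \eqref{eq:trivial}, $Q(W_\phi,W^\pm)=0$. Since $W^+$ and $W^-$ meet,
$$Q(W^+,W^+)=Q(W^+,W^-)>0.$$
So $W_\phi$ is isotropic and orthogonal to a class of positive square. By (F3) it is numerically trivial. As $r\ge2$, such $\phi$ span $\Phi_\Q$. We obtain $r$ independent numerical relations among the $Z_l$. A numerically trivial Cartier divisor has an algebraically trivial multiple, so $Z$ is toric by (F2).

Next suppose that the affine structure extends across a point $b\in\mathring\tau_Z$. Then its monodromy is trivial on $U\cap\Sk^\circ$, for some neighbourhood $U$ of $b$. The homotheties with center $b$, taken in each face, preserve the open faces of $\Star(\tau_Z)$ and shrink it into $U$. So (c) holds, and $b$ is not in the discriminant. Conversely, $\rho_\X$ extends the affine structure across every point outside the discriminant.

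Finally let $\X$ be snc. The discriminant is the union of the closed faces $\tau_Z$, where $Z$ runs over the minimal non-toric strata. Such a $Z$ has dimension at least two. Suppose that $\dim Z\ge3$. The set $V$ above is an integral affine manifold, homotopy equivalent to the dual complex of $\Delta_Z$. To compute its fundamental group we may assume $(Z,\Delta_Z)$ defined over $\mathbb C$. As $Z$ is smooth and rationally connected, it is simply connected, and so is $V$ by (F1). Then (c) holds and $Z$ is toric, a contradiction. Hence $\dim Z=2$.
\end{proof}

\subsection{A degeneration of K3 surfaces}\label{sec:K3}

On $(\PP^1)^3$, take general forms $s_1,s_2,s_3,s_4$ and $F$ of multidegrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$ and $(2,2,2)$. The scheme
$$\{s_1s_2s_3s_4=tF\}\subset(\PP^1_R)^3$$
is a model of a K3 surface, with components $D_i=\{s_i=t=0\}$. Its singular points are the nodes $\{s_i=s_j=F=t=0\}$, with local equation $xy=tw$. Blowing up the component $\{x=t=0\}$ gives a small resolution of such a node, and does not change the component $\{y=t=0\}$.

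Blow up $D_1$, $D_2$ and $D_4$ in turn. We get a projective minimal snc model $\X$ with reduced special fiber, in which $D_3$ is still $\PP^1\times\PP^1$. The stratum $C=D_3\cap D_4$ is a smooth curve of bidegree $(1,1)$ on $D_3$. It meets each of $D_1$ and $D_2$ in one point, so it is toric. Its normal bundle is $\gO(2)\oplus\gO(-4)$. All hypotheses of \cite[Theorem A]{MPS} hold, except nefness.

\begin{prop}
The model $\X$ is not toric along $C$.
\end{prop}

\begin{proof}
The line bundle $\gO_\X(D_1-D_2)$ is trivial on $C$, and restricts to $\gO(1,-1)$ on $D_3$. On $D_3$ we have the exact sequence
$$0\to\gO(-1,-3)\to\gO(1,-1)\to\gO(1,-1)|_{2C}\to0.$$
The first two terms have no cohomology, by the K\"unneth formula. So the third has no non-zero section. Hence $D_1-D_2$ is not principal on $\widehat{\X_{/C}}$, and Theorem \ref{thmA}(ii) applies.
\end{proof}

The retraction is nevertheless an affinoid torus fibration over $\Star(\tau_C)$. So the blow-ups in Theorem \ref{thmA}(i) cannot be omitted, and the conditions of Theorem \ref{thmB} do not imply that $\X$ is toric along $Z$.

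\subsection{Relation to earlier work}

\begin{enumerate}
\item The idea of building toric coordinates by lifting trivializations order by order comes from \cite[Proposition 5.4]{NXY}, which treats curves with ample conormal bundle and any multiplicities. It is also the method of \cite{MPS}, where the role of cohomology vanishing is pointed out. Gaining positivity by blow-ups is due to \cite{NXY} in the case of curves. A related result of Wu \cite[Theorem 4.1]{Wu} identifies a toric stratum, with its induced log structure, with a stratum of a toric variety.

\item When $\langle m,w\rangle=0$, the map \eqref{eq:theta} is a wall-crossing automorphism as in \cite{KS}, and the gluing is a mutation as in \cite{GHK2}. The ring $G$ of Section \ref{sec:graded} is a graded reduction in the sense of Temkin \cite{Te}.

\item For a surface with an anticanonical cycle, it is known that the affine structure extends across the origin exactly when the pair is toric; see \cite[\S1.2]{GHK} and \cite[Proposition 3.9]{En}. Theorem \ref{thmC} extends this to strata of every dimension. It also refines the bound on the discriminant in \cite[Theorem 6.1]{NXY} to an exact description.
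\end{enumerate}

\end{document}
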